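\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\<{\langle} \def\>{\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Uniqueness for trees of elastic strings]{On uniqueness in the
inverse problem for planar trees of elastic strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avdonin, Leugering and
Mikhaylov that a planar tree of elastic strings, clamped at its root,
is determined by the Titchmarsh--Weyl matrix at its leaves. The static
response gives the branching of the tree and one relation between the
length and the stiffness of each string. An energy estimate gives the
stiffness, and the length follows. No travelling waves are computed and
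no generic assumption is made: we describe exactly when two networks
have the same data.
\end{abstract}

\maketitle

\section{Introduction}

Cable nets, trusses and other flexible structures are modelled by wave
equations on graphs; see Lagnese, Leugering and Schmidt~\cite{LLS}.
Often only the ends of such a structure are accessible, and its
interior has to be inferred from measurements made there. If the
strings move within the plane of the network, each of them carries a
longitudinal and a transversal wave. The joints couple these waves
through the angles between the strings, so the angles join the
connectivity, the lengths and the velocities as unknowns.

For scalar equations, inverse problems on trees were solved by
Belishev~\cite{B}, Brown and Weikard~\cite{BW}, Yurko~\cite{Y}, and
Avdonin and Kurasov~\cite{AK}, who introduced leaf peeling. The
in-plane problem is due to Avdonin, Leugering and Mikhaylov. Their main
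result \cite[Theorem~3]{ALM} is that, under generic assumptions, an
arbitrary tree and its parameters are determined by the
Titchmarsh--Weyl (TW) matrix at all boundary vertices but one. They
compute reflected and transmitted pulses, first for two strings and
then for a star. In a general tree they locate a boundary star by
arrival times, remove it, and recalculate the TW matrix, passing
between spectral and dynamical data at every step. Avdonin, Choque
Rivero, Leugering and Mikhaylov~\cite{ACLM} extended this peeling
argument to variable densities.

In this paper we prove \cite[Theorem~3]{ALM} without looking for any
reflection. We measure distance from the root by $\int\tr K^{-1}dx$,
where $K$ is the stiffness matrix. In this metric the whole tree can be
read off from the static response. Two networks with the same data can
therefore be placed on one tree from the start, and an edge with the
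same stiffness in both has automatically the same length. What remains
is a short induction on the edges. The proof uses only integration by
parts, linear algebra and the Cauchy problem for linear ordinary
differential equations. It also covers joints that reflect no pulse,
and symmetric joints such as three equal strings at $120^\circ$. At
these the formulas of \cite{ALM} give, respectively, no length and no
angle.

The ingredients have predecessors. Gernandt and Rohleder~\cite{GR}
recovered a tree with scalar weights, up to vertices of degree two,
from its static Dirichlet-to-Neumann matrix. They used a common path
formula of Kirkland, Neumann and Shader~\cite{KNS} and the fact that
the distances between its boundary vertices determine a tree, see
Hakimi and Yau~\cite{HY}. For the formula with matrix weights see
Ganesh and Mohanty~\cite{GM}. Section~\ref{s:static} adapts this idea
to strings with unknown directions. Carrying Cauchy data from the
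leaves inwards is the idea behind leaf peeling~\cite{AK}, and
alternating it with determination at the boundary resembles the
argument of Kohn and Vogelius~\cite{KV} for conductivities. The
estimate in Section~\ref{s:large} is classical Dirichlet--Neumann
bracketing. Our contribution is the combination, and every step of it
is proved below.

\section{The forward problem for the two-velocity system}

\subsection{The network}
Let $\Omega$ be a finite tree; vertices of degree two are allowed. Its
boundary consists of the vertices $\gamma_1,\ldots,\gamma_m$ of degree
one. We put $n=m-1$ and call $\gamma_m$ the \emph{root} and
$\gamma_1,\ldots,\gamma_n$ the \emph{leaves}. Each edge $e$ is oriented
away from the root and parametrized by $[0,\ell_e]$. It has two
constant velocities $k_{e1},k_{e2}>0$ and makes an angle $\alpha_e$
with a fixed axis. The tree with these parameters is a \emph{network}.
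We set
\[
R_e=\begin{pmatrix}\cos\alpha_e&-\sin\alpha_e\\
\sin\alpha_e&\cos\alpha_e\end{pmatrix},\qquad
D_e=\diag(k_{e1},k_{e2}),\qquad K_e=R_eD_e^2R_e^T .
\]
The \emph{stiffness matrix} $K_e$ is symmetric and positive definite.
The edge ending at the leaf $\gamma_i$ is denoted by $e_i$, and its
matrices by $R_i$, $D_i$, $K_i$.

\subsection{The spectral problem}
\begin{definition}
A family $r$ of functions $r_e:[0,\ell_e]\to\mathbb{C}^2$ is called a
$\lambda$-solution if $-K_er_e''=\lambda r_e$ on every edge,
$r(\gamma_m)=0$, and at every internal vertex $v$
\begin{equation}\label{vertex}
r_e(v)=r_f(v)\ \text{ for all } f,\qquad
K_er_e'(v)=\sum_f K_fr_f'(v).
\end{equation}
Here $e$ is the edge ending at $v$, and $f$ runs over the edges
starting at $v$.
\end{definition}

Conditions \eqref{vertex} are continuity and the balance of forces. The
components of $R_e^Tr_e$ are the longitudinal and the transversal
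displacement. Written for these components, the equations are those of
\cite{ALM}, the angle from $e$ to $f$ being $\alpha_f-\alpha_e$.

For $r,\varphi$ continuous on $\Omega$ and of class $C^1$ on each edge,
let
\[
E_\lambda(r,\varphi)=\sum_e\int_0^{\ell_e}
\bigl(\<K_er_e',\varphi_e'\>-\lambda\<r_e,\varphi_e\>\bigr)\,dx .
\]
If $r$ is a $\lambda$-solution and $\varphi(\gamma_m)=0$, integration
by parts and \eqref{vertex} give
\begin{equation}\label{green}
E_\lambda(r,\varphi)=\sum_{i=1}^n\<K_ir'(\gamma_i),\varphi(\gamma_i)\>.
\end{equation}

For $\lambda\in\mathbb{C}\setminus(0,\infty)$ there is exactly one
$\lambda$-solution with prescribed values at the leaves. Indeed, this
is a square linear system, with four unknown Cauchy data per edge and
$2\deg v$ equations at each vertex $v$. If the prescribed values are
zero, then $E_\lambda(r,r)=0$ by \eqref{green}. This forces $r=0$; for
$\lambda=0$ we use that $r$ is constant and vanishes at the root. The
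coefficients of the system are entire in $\lambda$ and real for real
$\lambda$. Hence the solution depends continuously on $\lambda$, and it
is real if $\lambda\leqslant0$ and the prescribed values are real.

\section{The inverse problem. Networks with the same data}

At a leaf, displacements and derivatives are measured in the frame of
the string ending there. Thus the \emph{TW matrix}
$\mathbf{M}(\lambda)=\{M_{ij}(\lambda)\}_{i,j=1}^n$ consists of the
$2\times2$ blocks for which every $\lambda$-solution satisfies
\begin{equation}\label{TW}
R_i^Tr'(\gamma_i)=\sum_{j=1}^nM_{ij}(\lambda)\,R_j^Tr(\gamma_j),
\qquad i=1,\ldots,n .
\end{equation}
Up to conventions of sign and transposition, this is the matrix of
\cite[Theorem~3]{ALM}. The \emph{inverse problem} is to determine the
network from $\mathbf{M}(\lambda)$, $\lambda\notin\mathbb{R}$. Nothing
else is given, not even $R_i$ or $D_i$. By continuity the data
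determine $\mathbf{M}(\lambda)$ for $\lambda\leqslant0$, and we use
only these values.

\begin{definition}\label{d:eq}
Two networks are equivalent if one is obtained from the other by
finitely many of the following operations:
\begin{itemize}
\item[(a)] rotating the whole network, i.e.\ adding one constant to all
$\alpha_e$;
\item[(b)] dividing an edge into two edges that inherit its velocities
and its angle, or undoing such a division;
\item[(c)] on an edge other than $e_1,\ldots,e_n$, replacing
$(k_{e1},k_{e2},\alpha_e)$ by a triple with the same matrix $K_e$.
\end{itemize}
\end{definition}

Operation (c) allows us to add $\pi$ to $\alpha_e$, to add $\pm\pi/2$
while exchanging the velocities, and to change $\alpha_e$ freely if
$k_{e1}=k_{e2}$. Operation (a) multiplies all solutions and all $R_i$
by one rotation, while (b) and (c) change neither. So equivalent
networks have the same TW matrix. Any uniqueness statement for this
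problem, including that of \cite{ALM}, has to be understood up to
equivalence.

\section{Solving the inverse problem. The case of large negative
$\lambda$}\label{s:large}

Let $\lambda=-s^2$, $s>0$, and let $e$ be an edge ending at $v$. We say
that an edge $f\neq e$ lies \emph{beyond} $e$ if the path from the root
to $f$ contains $e$. Deleting all edges beyond $e$ leaves a network
$\Omega_e$ in which $v$ is a leaf. For $\xi\in\mathbb{R}^2$ let $r^\xi$
be the $\lambda$-solution on $\Omega_e$ that equals $\xi$ at $v$ and
vanishes at the other leaves. We define a $2\times2$ matrix $Z_e(s)$ by
\[
Z_e(s)\xi=K_e(r^\xi_e)'(v).
\]

Let $E$ be the form $E_{-s^2}$ on $\Omega_e$. By \eqref{green},
$\<Z_e(s)\xi,\zeta\>=E(r^\xi,r^\zeta)$, so $Z_e(s)$ is symmetric. If
$\varphi$ has the same boundary values as $r^\xi$, then \eqref{green}
also gives $E(r^\xi,\varphi-r^\xi)=0$. Therefore
\begin{equation}\label{min}
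\<Z_e(s)\xi,\xi\>=\min_\varphi E(\varphi,\varphi),
\end{equation}
the minimum being taken over all real $\varphi$ with these boundary
values.

The contribution of $e$ to $E(\varphi,\varphi)$ is the sum of two
integrals $\int_0^\ell(k^2y'^2+s^2y^2)\,dx$, where $\ell=\ell_e$, $y$
is a component of $R_e^T\varphi_e$, and $k$ is the corresponding
velocity. For given $y(\ell)$, such an integral is smallest when $y$ is
a multiple of $\cosh(sx/k)$, and then equals
$sk\tanh(s\ell/k)\,y(\ell)^2$. The other edges contribute nonnegative
terms, so this bounds \eqref{min} from below. For an upper bound, take
each $y$ to be a multiple of $\sinh(sx/k)$ and put $\varphi=0$ outside
$e$; the integral is then $sk\coth(s\ell/k)\,y(\ell)^2$. Thus, in the
sense of quadratic forms,
\[
D_e\tanh(s\ell_eD_e^{-1})\leqslant s^{-1}R_e^TZ_e(s)R_e
\leqslant D_e\coth(s\ell_eD_e^{-1}).
\]
Both bounds tend to $D_e$ as $s\to\infty$. For $e=e_i$ we have
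$\Omega_e=\Omega$, and by \eqref{TW} the middle term is
$s^{-1}D_i^2M_{ii}(-s^2)$. We have proved

\begin{theorem}\label{t:large}
For every edge $e$ and every $i=1,\ldots,n$,
\[
\lim_{s\to\infty}s^{-1}Z_e(s)=K_e^{1/2},\qquad
\lim_{s\to\infty}s^{-1}M_{ii}(-s^2)=D_i^{-1}.
\]
In particular, the TW matrix determines $D_1,\ldots,D_n$.
\end{theorem}

\section{Solving the inverse problem. The static case}\label{s:static}

Now let $\lambda=0$. For a point $x\in\Omega$ put
\[
C(x)=\int_{[\gamma_m,x]}K^{-1},\qquad h(x)=\tr C(x),
\]
where we integrate with respect to length along the path from the root
to $x$, and $K=K_e$ on $e$. Let $x\wedge y$ be the last common point of
the paths from the root to $x$ and to $y$.

Fix a leaf $\gamma_j$ and $p\in\mathbb{R}^2$, and consider the
continuous function $r(x)=C(x\wedge\gamma_j)R_jp$. The force $Kr'$
equals $R_jp$ on the path from the root to $\gamma_j$ and vanishes on
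all other edges. Hence $r$ is a $0$-solution, and
$D_i^2R_i^Tr'(\gamma_i)=\delta_{ij}p$. By \eqref{TW}, the blocks
\begin{equation}\label{G}
G_{ij}=R_i^T\,C(\gamma_i\wedge\gamma_j)\,R_j,\qquad i,j=1,\ldots,n,
\end{equation}
therefore form the inverse of the block matrix $\{D_i^2M_{ij}(0)\}$. By
Theorem~\ref{t:large} they are determined by the data.

Rotate the network so that $R_1=I$. All paths from the root to the
leaves share their first edge, so $C(\gamma_1\wedge\gamma_j)$ is
positive definite. Then $G_{1j}=C(\gamma_1\wedge\gamma_j)R_j$ is a
polar decomposition, and we find
\begin{equation}\label{Rh}
R_j=(G_{1j}G_{1j}^T)^{-1/2}G_{1j},\qquad
h_{ij}:=h(\gamma_i\wedge\gamma_j)=\tr\bigl(R_iG_{ij}R_j^T\bigr).
\end{equation}

The numbers $h_{ij}$ describe the tree. Indeed, $h$ increases
continuously and strictly along the path from the root to $\gamma_i$.
So for $0\leqslant t\leqslant h_{ii}$ this path has exactly one point
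$x_i(t)$ at which $h=t$. These points cover $\Omega$, and
\begin{equation}\label{glue}
x_i(t)=x_j(t')\quad\text{if and only if}\quad t=t'\leqslant h_{ij}.
\end{equation}

Let $\wt\Omega$ be a second network with the same TW matrix, rotated so
that $\wt R_1=I$. By \eqref{Rh}, $\wt R_j=R_j$ and $\wt h_{ij}=h_{ij}$.
By \eqref{glue}, the rule $x_i(t)\mapsto\wt x_i(t)$ defines a
homeomorphism $\Omega\to\wt\Omega$ that preserves $h$ and the numbering
of the boundary. Whenever a vertex of one network corresponds to an
inner point of an edge of the other, we divide that edge there by
operation (b). Edges then correspond to edges. Since $h$ increases by
$\ell_e\tr K_e^{-1}$ along $e$, we arrive at

\begin{theorem}\label{t:static}
Let $\Omega$ and $\wt\Omega$ have the same TW matrix. After operations
{\rm(a)} and {\rm(b)} they have the same vertices, edges and numbered
boundary, $R_i=\wt R_i$ and $D_i=\wt D_i$ for $i=1,\ldots,n$, and
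\begin{equation}\label{length}
\ell_e\tr K_e^{-1}=\wt\ell_e\tr\wt K_e^{-1}\qquad
\text{for every edge } e .
\end{equation}
\end{theorem}

\section{Solving the inverse problem. From the leaves to the root}

Let $\Omega$ and $\wt\Omega$ be as in the conclusion of
Theorem~\ref{t:static}. By a \emph{matched pair} we mean
$(-s^2)$-solutions $r$ on $\Omega$ and $\wt r$ on $\wt\Omega$, with the
same $s>0$ and the same values at the leaves. We show that for every
edge $e$
\begin{equation}\label{claim}
K_e=\wt K_e,\qquad \ell_e=\wt\ell_e,\qquad
r_e=\wt r_e\ \text{ for every matched pair}.
\end{equation}
We use induction on the number of edges beyond $e$, and so assume
\eqref{claim} for all these edges. Let $e$ end at $v$. Every matched
pair satisfies
\begin{equation}\label{cauchy}
r_e(v)=\wt r_e(v),\qquad K_er_e'(v)=\wt K_e\wt r_e^{\,\prime}(v).
\end{equation}
If $v$ is a leaf, this follows from \eqref{TW}, since $\mathbf{M}$ and
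all $R_i$, $D_i$ are the same in both networks. If $v$ is internal, it
follows from \eqref{vertex} and from \eqref{claim} for the edges
starting at $v$.

Fix $s>0$ and $\xi\in\mathbb{R}^2$. We extend $r^\xi$ from $\Omega_e$
to a solution $r$ on $\Omega$, moving from $v$ towards the leaves. At
each internal vertex we give every outgoing edge the displacement of
the incoming edge and an equal share of its force, and solve the Cauchy
problem. Let $\wt r$ be the solution on $\wt\Omega$ matched with $r$.
It equals $\xi$ at $v$ by \eqref{cauchy}. It vanishes at the other
leaves of $\wt\Omega_e$, because these are leaves of the whole tree at
which $r=0$. So its restriction to $\wt\Omega_e$ is $\wt r^{\,\xi}$,
and the second equality in \eqref{cauchy} reads
\[
Z_e(s)\xi=\wt Z_e(s)\xi .
\]
As $s$ and $\xi$ are arbitrary, Theorem~\ref{t:large} gives
$K_e=\wt K_e$. Then \eqref{length} gives $\ell_e=\wt\ell_e$. Finally,
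for any matched pair, $r_e$ and $\wt r_e$ now solve the same equation
on the same interval with the same Cauchy data \eqref{cauchy}, so they
coincide. This proves \eqref{claim}. Hence the two networks differ at
most by operations (c).

Call a vertex \emph{fictitious} if it has degree two and its two edges
have the same stiffness matrix. By \eqref{claim}, a vertex inserted
into one network in Section~\ref{s:static} corresponds to a fictitious
vertex of the other original network. So if neither had fictitious
vertices, no edge was divided. Altogether we obtain the main result.

\begin{theorem}\label{t:main}
Two networks on arbitrary finite trees have the same blocks
$M_{ij}(\lambda)$, $1\leqslant i,j\leqslant m-1$,
$\lambda\notin\mathbb{R}$, if and only if they are equivalent.

In particular, among networks without fictitious vertices these blocks
determine the tree, the lengths of all edges and, up to one common
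rotation, all stiffness matrices $K_e$ and the frames $R_1,\ldots,R_n$.
\end{theorem}

\begin{remark}
The eigenvalues of $K_e$ are $k_{e1}^2$ and $k_{e2}^2$, and the
direction of $e$ is an eigenvector for the first of them. So the two
velocities on every edge are determined. If they are distinct and we
know which is the longitudinal one, say $k_{e1}>k_{e2}$ on all edges,
then all angles between edges are determined modulo $\pi$. On
$e_1,\ldots,e_n$ the order of the velocities, and the mutual angles
modulo $2\pi$, are always determined. By operation {\rm(c)} the
remaining ambiguities cannot be removed.
\end{remark}

\begin{remark}
The proof uses only $\mathbf{M}(-s^2)$, $s>0$, and its limit at $s=0$.
This function is the Laplace transform of the response function of the
wave system $r_{tt}=Kr_{xx}$; see \cite{AK,ALM}. So the response at the
leaves for all $t\geqslant0$ also determines the network up to
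equivalence.
\end{remark}

\section{Conclusion and open problems}

We have derived uniqueness for a planar tree of strings from the static
formula \eqref{G} and the limit in Theorem~\ref{t:large}. Two strings
and stars need no separate treatment; the case $m=2$ of
Theorem~\ref{t:main} contains \cite[Theorem~1]{ALM}.

We have not treated two side statements of \cite{ALM}: that the
diagonal blocks suffice for a generic star, and the remarks on finite
observation times. The static response depends on the whole time axis,
so travelling waves remain the natural tool for the latter. For
variable coefficients, as in \cite{ACLM}, the limit in
Theorem~\ref{t:large} would give the stiffness at a single point only.
It would be of interest to know whether the static identification of
the tree shortens the proof in that case as well.

\end{document}
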